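\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{The 2D Gray-Scott system of equations: existence of stable non-radial localized patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the planar Gray-Scott model has asymptotically stable localized stationary patterns which are not radially symmetric. They exist for an open set of feed and kill rates whenever the autocatalyst diffuses faster than the substrate, by a factor between $1$ and $3/2$. In the same range we obtain stable radial patterns in every dimension $m\ge2$. Long-range inhibition is therefore not needed to stabilize a localized pattern. Each pattern consists of a large disk and a thin ring around it. The disk alone would be an unstable critical nucleus. It is stabilized because the two interfaces act on each other non-reciprocally and have different mobilities. The non-radial patterns arise from a symmetry-breaking bifurcation, which we show to be supercritical. No computer assistance is used.
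\end{abstract}

\section{Introduction}

This paper concerns the stability of localized stationary solutions of the Gray-Scott system \cite{GS}
\begin{equation}\label{eq:GS}
\begin{aligned}
u_t&=\delta_u\Delta u-uv^2+\theta_F(1-u),\\
v_t&=\delta_v\Delta v+uv^2-(\theta_F+\theta_k)v,
\end{aligned}
\qquad x\in\R^m .
\end{equation}
Here $u$ is a substrate, $v$ is an autocatalyst, and $\theta_F,\theta_k>0$ are the feed and kill rates. A \emph{localized pattern} is a non-constant stationary solution which tends to $(1,0)$ at infinity. Since Pearson's simulations \cite{P}, the model has been a standard test case for the theory of such structures, which is surveyed in \cite{BHL}.

We measure time in units of $(\theta_F+\theta_k)^{-1}$ and length in units of $(\delta_v/(\theta_F+\theta_k))^{1/2}$, and set
\[
\tau=\frac{\delta_v}{\delta_u},\quad \sigma=1-\eps=\frac{\tau\theta_F}{\theta_F+\theta_k},\quad \gamma=\frac{2}{9\tau(\theta_F+\theta_k)},\quad v=\frac{2u_1}{3\tau},\quad u=1+\frac23(u_2-u_1).
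\]
Then $\bu=(u_1,u_2)$ satisfies
\begin{equation}\label{eq:sys}
T\partial_t\bu=\Delta\bu+f(\bu,\gamma),\qquad
T=\begin{bmatrix}1&0\\1-\tau&\tau\end{bmatrix},\qquad
f=\begin{bmatrix}-u_1+\gamma u_1^2(3-2u_1+2u_2)\\-\sigma u_2-\eps u_1\end{bmatrix}.
\end{equation}
Up to scaling, the stationary equations are those of Cadiot and Blanco \cite{CB}, with $\lambda_1=2/(9\gamma)$ and $\lambda_1\lambda_2=\sigma$.

In one dimension, pulses and their stability were studied for $\delta_v\ll\delta_u$ in \cite{DKZ,DGK}. Hale, Peletier and Troy \cite{HPT} observed that the stationary problem is scalar when $\sigma=1$, and found explicit pulses and an explicit front. Vastano, Pearson, Horsthemke and Swinney \cite{VPHS} reported numerical patterns with equal diffusion coefficients.

In the plane, the stability theory has been developed for $\delta_v\ll\delta_u$. Wei \cite{W} constructed stable radial spots on $\R^2$, and multi-spot patterns on bounded domains are treated in \cite{WW,CW}. Stable non-radial localized structures are easy to observe numerically; see Munafo \cite{M}. Cadiot and Blanco \cite{CB} gave a computer-assisted existence proof for a non-radial localized pattern and three other patterns, and raised the question of stability. Cadiot \cite{C} then proved that one of their spikes is unstable. He also found a stable non-radial pattern, but for the Swift-Hohenberg equation. We know of no proof that \eqref{eq:GS} has a stable non-radial localized pattern, for any values of the parameters.

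We give such a proof. \emph{For every ratio $\delta_v/\delta_u\in(1,3/2)$ there is a non-empty open set of rates $(\theta_F,\theta_k)$ for which \eqref{eq:GS} has an asymptotically stable localized pattern on $\R^2$ whose symmetry group is that of a rectangle} (Theorem \ref{th:oval}). For the same ratios there are stable radial patterns on $\R^m$ for every $m\ge2$ (Theorem \ref{th:radial}). The usual explanation of stable spots is local activation with long-range inhibition \cite{GM}, which calls for $\delta_v<\delta_u$. Our patterns are stable in the opposite case, and for ratios arbitrarily close to $1$.

We now summarize the approach. For small $\eps>0$ and a particular value $\gamma=\gamma_M$, system \eqref{eq:sys} has a stationary front $F$ in one dimension. Two copies of $F$ lock into a stable pulse $P$. We bend $F$ into a circle of large radius $\rho$ and bend $P$ into a ring around it, at distance $\ell$. Formally, in the plane,
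\begin{equation}\label{eq:formal}
\mu_F\dot\rho=p(\gamma-\gamma_M)-\frac1\rho-K_F(\ell),\qquad \mu_P(\dot\rho+\dot\ell)=K_P(\ell)-\frac1\rho ,
\end{equation}
where $\mu_F,\mu_P$ are friction coefficients and $K_F,K_P$ are repulsive forces. In a gradient system $K_F$ and $K_P$ would be proportional. Here they are not: at the maximum of $K_F+K_P$ we find $K_P'<0<K_F'$. We also find $\mu_P<\mu_F$ when $\tau>1$. Together these inequalities give a negative feedback, which stabilizes the radius in a narrow parameter window. At one end of the window the circular pattern becomes oval, and the oval inherits its stability. Equations \eqref{eq:formal} only serve as motivation and are not used in the proofs.

The treatment of weak interactions by Lyapunov-Schmidt reduction goes back to \cite{CP,S,Ei}, and the locking of fronts by oscillating tails to \cite{CER}. The closest idea we know is due to Gomila, Colet, Oppo and San Miguel \cite{GCOS}. They formally predicted large stable droplets near a point where the curvature coefficient of a single front changes sign. In our case that coefficient is positive for both $F$ and $P$, and the stability comes from their interaction.

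Section \ref{sec:setup} fixes the notion of stability. Section \ref{sec:1d} describes the front and the pulse. The radial solutions are constructed in Section \ref{sec:radial}, and their spectrum is computed in Section \ref{sec:spec}. The main theorems are stated and proved in Section \ref{sec:main}. Two longer computations are placed in the appendices.

\section{Set-up of the problem}\label{sec:setup}

We fix $\tau\in(1,3/2)$ and $m\ge2$. The positive constants $C,c$ depend only on $\tau$ and $m$. We always take $\eps$ small enough, and $o(1)$ refers to $\eps\to0$. We write $\|\cdot\|$ for the supremum norm and $[\psi,\phi]=\psi\cdot\phi'-\psi'\cdot\phi$ for the Wronskian.

\subsection{Stability of localized patterns}

Let $\bu$ be a localized pattern of \eqref{eq:sys}. The operator $T^{-1}(\Delta+Df(\bu))$ is sectorial, and its essential spectrum lies in $\re\lambda\le-\sigma/\tau$. To the right of this line its spectrum consists of isolated eigenvalues with exponentially decaying eigenfunctions. We call $\bu$ \emph{stable} if
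\begin{itemize}
\item $0$ is the only point of the spectrum with $\re\lambda\ge0$, and
\item $0$ is semisimple, and its eigenspace is the tangent space to the orbit of $\bu$ under Euclidean motions.
\end{itemize}
This is normal stability in the sense of \cite{PSZ}. By the principle of linearized stability proved there, it implies nonlinear asymptotic stability modulo Euclidean motions. Namely, for $j>m+2$, every solution which starts close to $\bu$ in $W^{2-2/j,j}(\R^m)$ stays close, and converges exponentially to a translated and rotated copy of $\bu$.

By the maximum principle, every localized pattern of \eqref{eq:GS} satisfies $0<u<1$ and $v>0$.

\subsection{An estimate away from the interfaces}

For $(\eps,\gamma)$ near $(0,1)$, the function $f$ vanishes at $0$ and at a point $\bB$ near $(1,0)$.

\begin{lemma}\label{lem:comp}
There is $c_0>0$ with the following property. Let $\eps,|\gamma-1|,|\lambda|\le c_0$, and let $\bu$ stay within $c_0$ of $0$, or of $(1,0)$, on an interval $I$. Let $\phi$ be a bounded solution on $I$ of
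\[
\phi''+\tfrac{m-1}{r}\phi'-V\phi+(Df(\bu)-\lambda T)\phi=g,\qquad V\ge0 .
\]
The points $r=0$ and $r=\infty$ are not counted in $\partial I$, and the other endpoints are assumed to be large. With $d=\dist(r,\partial I)$,
\[
|\phi(r)|\le C\|g\|+Ce^{-9d/10}\sup\nolimits_{\partial I}|\phi| .
\]
If $|g|\le Ae^{-4d/5}$, then $|\phi|\le C(A+\sup_{\partial I}|\phi|)e^{-4d/5}$. The same holds on intervals of $\R$ without the first-order term, and for the transposed matrix.
\end{lemma}

\begin{proof}
At $(\eps,\gamma)=(0,1)$ the matrix $-Df$ equals the identity at $0$ and $\left[\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right]$ at $(1,0)$. For the norm $|\zeta|^2=|\zeta_1|^2+10^4|\zeta_2|^2$, both have symmetric part at least $0.99$. For small $c_0$, Kato's inequality gives $|\phi|''+\frac{m-1}r|\phi|'\ge0.95|\phi|-|g|$. We conclude by the comparison principle. For the transposed matrix we use the dual norm.
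\end{proof}

The linear operators below satisfy this differential inequality everywhere once their potential is modified on a compact set. They are therefore Fredholm of index zero, so an a priori estimate implies solvability. We will decrease $c_0$ finitely many times.

\section{The one-dimensional building blocks}\label{sec:1d}

For a profile $\Phi$ on $\R$, let $\LL_\Phi=\partial_x^2+Df(\Phi)$ and $\LL_\Phi^*=\partial_x^2+Df(\Phi)^T$. We use the following consequence of variation of constants. Let $J$ have its spectrum close to $1$, and let $y$ be a bounded solution of $y''=J^2y+g$ on $x\le0$, with $g=O(e^{8x/5})$. Then
\begin{equation}\label{eq:tail}
y=e^{Jx}a+O(e^{3x/2}),\qquad 2a=y(0)+J^{-1}y'(0)-J^{-1}\int_{-\infty}^0e^{-Jx}g\,dx .
\end{equation}
This expansion may be differentiated. Let $J_0$ and $J_B$ be the principal square roots of $-Df(0)$ and $-Df(\bB)$.

\subsection{The front}

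\begin{lemma}\label{lem:front}
For small $\eps\ge0$ there is $\gamma_M=1+O(\eps)$ with the following properties at $\gamma=\gamma_M$. The equation $F''+f(F)=0$ has a solution with $F_1(0)=\frac12$, and $\LL_F^*\psi_F=0$ has a solution with $\int\psi_F\cdot F'=1$. Up to errors $O(e^{-3|x|/2})$,
\[
F=e^{J_0x}a_F,\quad \psi_F=e^{J_0^Tx}b_F\quad(x\le0),\qquad
F=\bB-e^{-J_Bx}a_+,\quad \psi_F=e^{-J_B^Tx}b_+\quad(x\ge0).
\]
Up to errors $O(\eps)$, we have $a_F=a_+=(1,0)$, $b_F=(6,1)$, $b_{+,1}=6$, and
\[
p:=\int\psi_F\cdot\partial_\gamma f(F)=3 .
\]
Moreover $b_+=O(1)$, and $\mu_F:=\int\psi_F\cdot TF'$ has a positive limit as $\eps\to0$.
\end{lemma}

\begin{proof}
At $(\eps,\gamma)=(0,1)$ we have the front $F=(s,0)$ of \cite{HPT}, with $s=1/(1+e^{-x})$. The operator $\LL_F$ is triangular. Its kernel is spanned by $F'$, and the kernel of its adjoint by
\[
\psi_F=6\big(s',\,(1-\partial_x^2)^{-1}(2s^2s')\big).
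\]
Since $\int s'^2=\frac16$, the normalization holds. Also $p=6\int_0^1s^2(3-2s)\,ds=3\ne0$. We apply the implicit function theorem in spaces with weight $e^{4|x|/5}$, after subtracting $\bB$ times a smooth step function from $F$. It gives $F$, $\gamma_M$ and $\psi_F$, depending smoothly on $\eps$.

The expansions and the smooth dependence of their coefficients follow from \eqref{eq:tail}. At $\eps=0$ we have $b_{F,2}=6\int e^{-x}s^2s'\,dx=6\int_0^1s(1-s)\,ds=1$, and the other values are immediate. Finally, at $\eps=0$,
\[
\mu_F=1-6(\tau-1)\int s'\,(1-\partial_x^2)^{-1}(2s^2s')\ \ge\ 1-2(\tau-1)>0 .\qedhere
\]
\end{proof}

For the rest of this section $\gamma=\gamma_M$ and $\eps>0$. We have $-Df(\bB)=\left[\begin{smallmatrix}b-1&-b\\ \eps&\sigma\end{smallmatrix}\right]$ with $b=2\gamma B_1^2=2+O(\eps)$. Therefore $J_B=\alpha+N$, where
\[
\alpha=1+O(\eps),\qquad N=\begin{bmatrix}0&-1\\0&0\end{bmatrix}+O(\eps),\qquad N^2=-\omega^2,\qquad \omega^2=\frac\eps2+O(\eps^2).
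\]
From $e^{-J_Bx}=e^{-\alpha x}(\cos\omega x-\omega^{-1}N\sin\omega x)$ and $Na_+=O(\eps)$ we obtain, uniformly in $x$,
\begin{equation}\label{eq:osc}
\begin{aligned}
e^{-J_Bx}a_+&=e^{-\alpha x}\big(\cos\omega x+O(\omega),\ O(\omega)\big),\\
e^{-J_B^Tx}b_+&=6e^{-\alpha x}\big(\cos\omega x+O(\omega),\ \omega^{-1}\sin\omega x+O(1)\big).
\end{aligned}
\end{equation}
The derivatives have the same form with the opposite sign.

Fix a smooth function $Y\neq0$, supported in $[-1,1]$, with $Y_1\ge0$ and $Y_2=0$.

\begin{lemma}\label{lem:border}
Let $I=\R$, or let $I=(-\infty,L/2]$ with $L\ge1/c_0$ and a Dirichlet or Neumann condition at $L/2$. Let $\eps,|\lambda|\le c_0$, $0\le q\le c_0$, and $|\Phi-F|\le c_0$ on $I$. For every bounded $g$, the problem
\[
(\LL_\Phi-q-\lambda T)\phi=g+\beta Y,\qquad\phi_1(0)=0,
\]
has a unique bounded solution $(\phi,\beta)$, and $\|\phi\|+|\beta|\le C\|g\|$. The same holds for $\LL_\Phi^*$.
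\end{lemma}

\begin{proof}
Otherwise there is a sequence with $c_0\to0$, $\|g\|\to0$ and $\|\phi\|+|\beta|=1$. By Lemma \ref{lem:comp}, applied after reflection at $L/2$, the norm of $\phi$ is controlled by $\|g\|$ and the values of $\phi$ on a fixed compact set. So there is a non-zero limit, which solves $\LL_F\phi=\beta Y$ on $\R$ with $\eps=0$. Testing with $\psi_F$ gives $\beta=0$. Then $\phi$ is a multiple of $F'$, and $\phi_1(0)=0$ gives $\phi=0$, a contradiction. For the adjoint, exchange $F'$ and $\psi_F$.
\end{proof}

\subsection{The pulse}

The proofs of the next three lemmas are in Appendix \ref{app:pulse}.

\begin{lemma}\label{lem:pulse}
There is $L=3\pi/(2\omega)+O(1)$ such that $P''+f(P)=0$ has a solution which is even about $L/2$, vanishes at infinity, and satisfies
\[
P(x)=F(x)+F(L-x)-\bB+O(\delta),\qquad\delta:=e^{-\alpha L}.
\]
The equation $\LL_P^*\psi_P=0$ has a decaying solution which is odd about $L/2$ and satisfies $\int\psi_P\cdot P'=1$. For $x\le0$,
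\[
P=e^{J_0x}a_P+O(e^{3x/2}),\qquad\psi_P=e^{J_0^Tx}b_P+O(e^{3x/2}).
\]
\end{lemma}

The whole mechanism rests on two small differences between the pulse and the front. Let $\mu_P=\int\psi_P\cdot TP'$.

\begin{lemma}\label{lem:diff}
We have $a_P=a_F+O(\delta)$. With a scalar factor $\frac12+o(1)$,
\[
b_P=\big(\tfrac12+o(1)\big)\Big(b_F+\big(0,\tfrac{6\delta}{\omega}\big)+O(\delta)\Big).
\]
Moreover,
\[
\mu_F-\mu_P=\frac{9\pi}{2}(\tau-1)\frac{\delta}{\omega^2}+O\Big(\frac\delta\omega\Big)>0 .
\]
\end{lemma}

\begin{lemma}\label{lem:res}
Let $\Phi\in\{F,P\}$ and let $\phi$ be bounded on $\R$.
\begin{enumerate}
\item If $\re\lambda\ge0$, $|\lambda|\le c_0$ and $0\le q\le c_0$, then $(|\lambda|+q)\|\phi\|\le C\|(\LL_\Phi-q-\lambda T)\phi\|$.
\item If $\LL_\Phi\phi=g+\beta Y$, then $\|\phi\|+|\beta|\le C(\omega\delta)^{-1}(\|g\|+|\phi_1(0)|)$.
\end{enumerate}
\end{lemma}

\section{Construction of the radial solutions}\label{sec:radial}

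\subsection{The forces between the front and the pulse}

Define
\[
K_F(\ell)=-2b_F\cdot J_0e^{-J_0\ell}a_P,\qquad K_P(\ell)=-2b_P\cdot J_0e^{-J_0\ell}a_F,\qquad K=K_F+K_P .
\]

\begin{lemma}\label{lem:K}
The function $K$ has a critical point $\ell_*=(2\ln7+o(1))/\eps$. At this point
\[
\kappa_*:=K_P(\ell_*)=\big(\tfrac72+o(1)\big)\eps e^{-\ell_*},\qquad K=(3+o(1))\kappa_*,\qquad K''=-(3+o(1))\kappa_* ,
\]
and $k:=-K_P'(\ell_*)\ge c\,\delta\kappa_*$.
\end{lemma}

\begin{proof}
The matrix $J_0$ has eigenvectors $(1,1)$ and $(0,1)$, with eigenvalues $1$ and $\sqrt\sigma$. Hence
\[
-2b\cdot J_0e^{-J_0\ell}a=2\sqrt\sigma\,b_2(a_1-a_2)e^{-\sqrt\sigma\ell}-2(b_1+b_2)a_1e^{-\ell}.
\]
Thus $K_j=c_j(r_je^{-\sqrt\sigma\ell}-e^{-\ell})$ for $j\in\{F,P\}$, with $c_F\to14$, $c_P\to7$ and $r_j\to\frac17$. Lemma \ref{lem:diff} gives
\[
r_P-r_F=\big(\tfrac{36}{49}+o(1)\big)\delta/\omega>0 .
\]
The sum $K$ has the same form, with the weighted mean $\bar r=(c_Fr_F+c_Pr_P)/(c_F+c_P)$. Its critical point solves $\bar r\sqrt\sigma\,e^{(1-\sqrt\sigma)\ell_*}=1$. There
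\[
K_j=c_je^{-\ell_*}\Big(\frac{r_j}{\bar r\sqrt\sigma}-1\Big),\qquad K''=-(c_F+c_P)e^{-\ell_*}(1-\sqrt\sigma),\qquad k=c_Pe^{-\ell_*}\Big(\frac{r_P}{\bar r}-1\Big).
\]
Since $\delta/\omega=o(\eps)$, the claims follow.
\end{proof}

Set
\[
R_*=\frac{m-1}{\kappa_*},\qquad\eta=R_*^{-1/20},\qquad\Theta=k(\mu_F-\mu_P)>0 .
\]
Then $\ln R_*$ is of order $1/\eps$, whereas $\ln(1/\delta)$ is only of order $1/\sqrt\eps$. We write
\[
X=\tO(Z)\quad\text{if}\quad|X|\le Ce^{C/\sqrt\eps}Z .
\]
This notation absorbs all fixed powers of $1/\eps$ and $1/\delta$, and $\tO(R_*^{-a})=o(1)$ for every $a>0$. The quantities $k$, $\Theta$, $e^{-\sqrt\sigma\ell_*}$, and the derivatives of $K_F,K_P$ near $\ell_*$, are $\tO(1/R_*)$. Also $1/k$ and $1/\Theta$ are $\tO(R_*)$.

\subsection{A linear estimate}

Let $R$ be real with $|R/R_*-1|\le\eta^{1/2}$, and write $z=r-R$ with $r=|x|$. Let $\chi$ be a smooth function of $r/R$ which vanishes for $r\le R/4$ and equals $1$ for $r\ge R/3$. The functions $P$ and $\psi_P$ solve analytic ODEs, so they extend, with the same tail estimates, to a complex strip of fixed width. For complex $\ell$ with $|\ell-\ell_*|<\eta$ we define
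\[
\bar\bu_\ell=\bB+\chi\,\big(F(-z)+P(z-\ell)-\bB\big),
\]
\[
\pi_1(g)=-\int\chi\,\psi_F(-z)\cdot g\,dr,\qquad\pi_2^\ell(g)=\int\chi\,\psi_P(z-\ell)\cdot g\,dr .
\]
Let $\pi_2=\pi_2^{\ell_*}$ and $\pi=(\pi_1,\pi_2)$. From now on $P'$ stands for $P'(z-\ell_*)$. Up to errors $\tO(\eta)$,
\begin{equation}\label{eq:pi}
\begin{gathered}
\pi(\bar\bu_\ell')=(1,1),\qquad\pi(T\bar\bu_\ell')=(\mu_F,\mu_P),\qquad\pi(\partial_\gamma f(\bar\bu_\ell))=(-p,0),\\
\pi(P')=(0,1),\qquad\pi(TP')=(0,\mu_P).
\end{gathered}
\end{equation}
The zero in the third identity comes from the parity of $\psi_P$.

Let $Y^1$ and $Y^2$ be the multiples of $Y(-z)$ and $Y(z-\ell_*)$ with $\pi_j(Y^j)=1$. Put
\[
\mathcal E\phi=(\phi_1|_{z=0},\ \phi_1|_{z=\ell_*}),\qquad\|\phi\|_*=\|\phi\|+\sup_{r\ge R/4}|\phi'| .
\]
On spherical harmonics of degree $n$, the linearization at a radial function $\bu$ is
\[
\LL_n=\partial_r^2+\frac{m-1}r\partial_r-\frac{\nu_n}{r^2}+Df(\bu,\gamma),\qquad\nu_n=n(n+m-2).
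\]
We set $q_n=(\nu_n-\nu_1)/R^2$.

\begin{lemma}\label{lem:lin}
Suppose that $\|\bu-\bar\bu_{\ell_*}\|+|\gamma-\gamma_M|=\tO(\eta)$, $|\lambda|\le c_0$ and $q_n\le c_0$.
\begin{enumerate}
\item Let $|\lambda|+|q_n|\le\eta^{1/2}$. For bounded $g$ and prescribed $\mathcal E\phi$, the problem
\[
(\LL_n-\lambda T)\phi+g=\cM_1Y^1+\cM_2Y^2
\]
has a unique bounded solution $(\phi,\cM)$, and $\|\phi\|_*+|\cM|=\tO(\|g\|+|\mathcal E\phi|)$. For $\mathcal E\phi=0$ it defines a linear map $g\mapsto\cM(g)$, and
\[
\cM(g)=\pi(g)+\tO(\eta^{1/2}\|g\|).
\]
\item If $\re\lambda\ge0$ and $|\lambda|+|q_n|\ge\eta^{1/2}$, then $\LL_n-\lambda T$ has no bounded kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{z=0\}\cup\{\ell_*\le z\le\ell_*+L\}$. At distance at least $\ell_*/5$ from $\Sigma$, Lemma \ref{lem:comp} gives $|\phi|\le C\|g\|+C\eta\|\phi\|$. The equation gives the same bound for $\phi'$ where $r\ge R/4$.

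Multiply $\phi$ by a cutoff which equals $1$ within $\ell_*/5$ of one component of $\Sigma$ and vanishes beyond $\ell_*/4$. The commutator is $O(\|g\|+\eta\|\phi\|)$. On the support of the cutoff, the coefficients of $\LL_n$ differ by $\tO(\eta)$ from those of $\LL_\Phi-\max(q_n,0)$. Here $\Phi$ is $F$, in the variable $-z$, or $P$, in the variable $z-\ell_*$.

In case 1, the second part of Lemma \ref{lem:res} gives
\[
\|\phi\|_*+|\cM|=\tO\big(\|g\|+|\mathcal E\phi|+\eta^{1/2}\|\phi\|_*\big),
\]
and the last term is absorbed. In case 2, with $g=0$ and $\cM=0$, its first part gives $\|\phi\|_*=\tO(\eta^{1/2}\|\phi\|_*)$, so $\phi=0$.

For the formula for $\cM$, apply $\pi_j$ to the equation and integrate by parts. The operator $\partial_r^2+Df(\bu)^T$ maps the kernel of the integral $\pi_j$ to a function of size $\tO(\eta)$ in $L^1(dr)$. The remaining terms of $\LL_n-\lambda T$ contribute $\tO(\eta^{1/2}\|\phi\|_*)$.
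\end{proof}

\subsection{The nonlinear problem}

We treat the curvature $\kappa=(m-1)/\rho$ as an unknown, and we allow a forcing term $g$, which is needed in Appendix \ref{app:cubic}. Consider, for $r>0$,
\begin{equation}\label{eq:rad}
W''+H(r,\kappa)W'+f(W,\gamma)=g,\qquad H=(1-\chi)\frac{m-1}r+\chi\frac{m-1}{\rho+z},
\end{equation}
together with
\begin{equation}\label{eq:phase}
\mathcal EW=\big(\tfrac12,\ P_1(\ell_*-\ell)\big).
\end{equation}
When $\rho=R$ and $g=0$, this is the stationary radial equation on $\R^m$.

\begin{prop}\label{prop:nl}
For $|\ell-\ell_*|<\eta$ and $\|g\|<\eta/R$, problem \eqref{eq:rad}--\eqref{eq:phase} has a unique solution $(W,\kappa,\gamma)$ with
\[
\|W-\bar\bu_\ell\|_*\le\eta,\qquad|\kappa-\kappa_*|\le\kappa_*/20,\qquad|\gamma-\gamma_M|\le2\kappa_* .
\]
It is holomorphic in $(\ell,g)$, real for real data, and continuous in $R$. Moreover $\|W-\bar\bu_\ell\|_*=\tO(1/R)$, and
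\begin{equation}\label{eq:red}
\begin{aligned}
\kappa&=K_P(\ell)+\pi_2^\ell(g)+\tO(R^{-5/4}),\\
p(\gamma-\gamma_M)&=K(\ell)+(\pi_2^\ell-\pi_1)(g)+\tO(R^{-5/4}).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
First regard $\kappa,\gamma$ as parameters in the polydisc of twice these radii, and add $\cM_1Y^1+\cM_2Y^2$ to the right side of \eqref{eq:rad}. Since $f(F+P)-f(F)-f(P)=O(|F||P|)$, the function $\bar\bu_\ell$ satisfies \eqref{eq:rad}--\eqref{eq:phase} up to $\tO(1/R)$. Apply Lemma \ref{lem:lin} at $\bar\bu_{\ell_*}$ with $n=\lambda=0$. It turns the problem into a contraction on the ball $\|W-\bar\bu_\ell\|_*\le\eta$, with constant $\tO(\eta)$. The fixed point is holomorphic in all parameters and satisfies $\|W-\bar\bu_\ell\|_*=\tO(1/R)$.

We now compute $\cM$. On $z\le\ell_*/2$, the function $w=W-F(-z)$ and its derivative are $\tO(R^{-1}e^{\sqrt\sigma\max(z,0)})$ on the support of $\chi$. There
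\[
w''+Df(F)w+H\,\partial_z\big(F(-z)\big)+(\gamma-\gamma_M)\partial_\gamma f(F)=g+\cM_1Y^1+\tO\big(|w|^2+R^{-1}(|w|+|w'|)\big).
\]
Multiply by $-\chi\psi_F(-z)$ and integrate over $z\le\ell_*/2$. The last term contributes $\tO(R^{-3/2})$. Since $H=\kappa+O((1+|z|)R^{-2})$ on the support of $\chi$, the third and fourth terms on the left contribute $\kappa-p(\gamma-\gamma_M)+\tO(R^{-3/2})$. The first two leave the Wronskian at $z=\ell_*/2$, which is
\[
\big[-e^{-J_0^Tz}b_F,\ e^{J_0(z-\ell)}a_P\big]+\tO(e^{-\ell_*/2}e^{-3\ell_*/4})=K_F(\ell)+\tO(R^{-5/4}).
\]
The same computation on $z\ge\ell_*/2$, with $w=W-P(z-\ell)$ and the test function $\psi_P(z-\ell)$, gives the second of the following identities:
\[
\begin{aligned}
\cM_1&=\kappa+K_F(\ell)-p(\gamma-\gamma_M)-\pi_1(g)+\tO(R^{-5/4}),\\
\pi_2^\ell(Y^2)\,\cM_2&=\kappa-K_P(\ell)-\pi_2^\ell(g)+\tO(R^{-5/4}).
\end{aligned}
\]
By Cauchy's estimate, the remainders have derivatives $\tO(R^{-1/4})$ with respect to $(\kappa,\gamma)$ on the smaller polydisc. Hence $\cM=0$ is equivalent to a fixed point problem for a contraction of that polydisc, and its solution satisfies \eqref{eq:red}.
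\end{proof}

At $g=0$ and $|\ell-\ell_*|\le\eta/2$, Cauchy's estimate bounds the derivative $\partial_\ell^i\partial_g^j$ of the remainders:
\begin{equation}\label{eq:cauchy}
\text{by }\ \tO\big(\eta^{5-i-j}R^{j-1}\big)\ \text{ in \eqref{eq:red}},\qquad\text{and by }\ \tO\big(\eta^{-i-j}R^{j-1}\big)\ \text{ for }W-\bar\bu_\ell .
\end{equation}
In particular $\partial_\ell\kappa=-k+\tO(\eta/R)$ and $\partial_\ell W=-P'+\tO(\eta)$.

\begin{corollary}\label{cor:family}
For $R$ in an interval there is a real $\ell(R)$, continuous in $R$ and with $|\ell(R)-\ell_*|<\eta/3$, at which $g=0$ gives $\rho=R$. The corresponding $W$ is a radial localized pattern. The continuous function
\[
\Lambda=R^2p\,\partial_\ell\gamma\big|_{\ell=\ell(R),\,g=0}
\]
takes every value in $[1,2m+1]$.
\end{corollary}

\begin{proof}
Let $(m-1)/R=K_P(\hat\ell)$ with $|\hat\ell-\ell_*|\le\eta/4$. Since $\partial_\ell\kappa=-k(1+o(1))$, there is a unique $\ell=\hat\ell+\tO(\eta^5)$ with $\kappa=(m-1)/R$. By \eqref{eq:cauchy}, $\Lambda=R^2K'(\ell)+\tO(R\eta^4)$. At $\hat\ell=\ell_*\mp\eta/4$ this equals $\pm(\frac34+o(1))(m-1)R\eta$, and $R\eta\to\infty$. Finally, $W$ decays at infinity by Lemma \ref{lem:comp}.
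\end{proof}

\section{Computing the spectrum}\label{sec:spec}

An eigenvalue \emph{of mode $n$} is a number $\lambda$ for which $\LL_n-\lambda T$ has a kernel.

\begin{prop}\label{prop:spec}
Let $W$ be a pattern from Corollary \ref{cor:family} with $1\le\Lambda\le2m+1$.
\begin{enumerate}
\item Modes $n=0$ and $n\ge3$ have no eigenvalue with $\re\lambda\ge0$.
\item In mode $1$ the only such eigenvalue is $0$. It is simple, with eigenfunction $W'$.
\item Mode $2$ has exactly one eigenvalue in the union of $\{\re\lambda\ge0\}$ and $\{|\lambda|\le R^{-2}\}$. It is simple and real, and equals
\[
\lambda_2=(m+1)\,\frac{\Lambda-2m+o(1)}{\Theta R^4}.
\]
\end{enumerate}
In the supremum norm, $\|\LL_n^{-1}\|\le R^5$ for $n\in\{0,4,6\}$, and $\|(\LL_2-\lambda T)^{-1}\|\le R^5$ for $|\lambda|=R^{-2}$.
\end{prop}

\begin{proof}
\emph{Step 1: $|\lambda|\ge c_0$ or $q_n\ge c_0$.} Let $\re\lambda\ge0$. The eigenvalue problem reads
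\[
(\lambda+\mathbb S)\phi_1=2\gamma W_1^2\phi_2,\qquad(\tau\lambda+\sigma-\Delta)\phi_2=((\tau-1)\lambda-\eps)\phi_1,
\]
where $\mathbb S=-\Delta-\partial_{u_1}f_1(W)$ is self-adjoint on $L^2(\R^m)$.

Within distance $L/3$ of each of the three transitions of $W$, the potential of $\mathbb S$ is $o(1)$-close to a translate of $1-6s+6s^2$. The operator $-\partial_x^2+1-6s+6s^2$ is non-negative, because $s'>0$ lies in its kernel. At distance more than $L/6$ from the transitions, the potential is $1+o(1)$. Localizing with a partition of unity whose gradients are $O(1/L)$, we get $\mathbb S\ge\min(q_n,c_0)-o(1)$ on mode $n$.

Since $2\gamma W_1^2\le2+o(1)$, taking $L^2$ norms in the two equations gives
\[
|\lambda+\min(q_n,c_0)|-o(1)\le\big(2(\tau-1)+o(1)\big)|\lambda|+o(1).
\]
This is impossible, because $2(\tau-1)<1$.

By the second part of Lemma \ref{lem:lin}, it remains to consider $|\lambda|+|q_n|\le\eta^{1/2}$.

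\emph{Step 2: reduction to a determinant.} Let $V=\chi R^2r^{-2}W'$. Differentiating \eqref{eq:rad} with respect to $r$ and to $\ell$ gives two exact identities:
\[
\LL_1W'=0,\qquad\LL_0\,\partial_\ell W=-(\partial_\ell\kappa)V-(\partial_\ell\gamma)\,\partial_\gamma f(W).
\]
Let $Z_1=\chi W'$ if $n\ne1$, and $Z_1=W'$ if $n=1$. Let $Z_2=\chi\,\partial_\ell W$. For $r\le R/2$, Lemma \ref{lem:comp} gives $W'=O(e^{-cR})$ and $\partial_\ell W=O(R^{-2})$. With $\mathcal R=\LL_n-\lambda T$, we obtain
\[
\begin{aligned}
\mathcal RZ_1&=-q_nV-\lambda TZ_1+O(e^{-cR}),\\
\mathcal RZ_2&=-(\partial_\ell\kappa)V-(\partial_\ell\gamma)\,\partial_\gamma f-(\nu_nr^{-2}+\lambda T)Z_2+O(R^{-2}).
\end{aligned}
\]
The first error vanishes for $n=1$. The second error is supported in $r\le R/3$, so its image under $\pi$ is exponentially small.

The vectors $\mathcal EZ_1=(-\frac14,\frac14)+o(1)$ and $\mathcal EZ_2=(0,-\frac14)+o(1)$ are independent. Every $\phi$ is therefore a combination of $Z_1$, $Z_2$ and a function in the kernel of $\mathcal E$. By Lemma \ref{lem:lin}, the eigenvalues, with their algebraic multiplicities, are the zeros of the holomorphic function
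\[
E_n(\lambda)=\det\big[-\cM(\mathcal RZ_1),\ \cM(\mathcal RZ_2)\big],
\]
and $\|\mathcal R^{-1}\|=\tO(1+1/|E_n|)$.

Write $\varrho$ for any term $\tO(\eta^{1/2})$, and let $\mathbf e=\cM(V)=(1,1)+\varrho$. By \eqref{eq:pi}, up to the exponentially small error in the first line,
\[
\begin{aligned}
-\cM(\mathcal RZ_1)&=q_n\mathbf e+\lambda\big((\mu_F,\mu_P)+\varrho\big),\\
\cM(\mathcal RZ_2)&=-(\partial_\ell\kappa)\,\mathbf e+\Big(\frac\Lambda{R^2},\ \frac{\nu_n}{R^2}+\lambda\mu_P\Big)+\varrho\Big(|\lambda|+\frac{1+\nu_n}{R^2}\Big).
\end{aligned}
\]
The same vector $\mathbf e$ occurs in both columns, so the term containing $q_n\partial_\ell\kappa$ cancels exactly. Using $R^{-2}=o(\Theta)$ and $\varrho/R=o(\Theta)$, we find, uniformly in $n$ and $\lambda$,
\begin{equation}\label{eq:E}
E_n=(1+o(1))\mu_F\mu_P\lambda^2+(1+o(1))\Big(\Theta+\frac{(\mu_F+\mu_P)\nu_n}{R^2}\Big)\lambda+\frac{q_n}{R^2}\big(\nu_n-\Lambda+o(1+\nu_n)\big).
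\end{equation}

\emph{Step 3: the zeros.} Suppose that $A_2,A_1>0$, $A_0\ge0$ and $A_0A_2\le CA_1^2$. Then for $\re\lambda\ge0$,
\[
|A_2\lambda^2+A_1\lambda+A_0|\ge c\,(A_2|\lambda|^2+A_1|\lambda|+A_0).
\]
Indeed, $A_2\lambda+A_1+A_0/\lambda$ has real part at least $A_1$. If one of $A_2|\lambda|$ and $A_0/|\lambda|$ is much larger than $A_1$, then it also dominates the other.

We have $\nu_0=0$, $\nu_2=2m$ and $\nu_3=3m+3$. For $n=0$ and $n\ge3$, the product $q_n(\nu_n-\Lambda)$ is positive and comparable to $(1+\nu_n)^2/R^2$. The inequality then shows that $E_n$ has no zero with $\re\lambda\ge0$, and that $|E_n(0)|\ge cR^{-4}$.

For $n=1$ we have $q_1=0$, and $E_1/\lambda$ has no such zero.

For $n=2$ the last term of \eqref{eq:E} is $O(R^{-4})$. The other two dominate it on the circle $|\lambda|=R^{-2}$, and on the part of the right half-plane outside this circle. On the circle, $E_2=(1+o(1))\Theta\lambda$. By Rouch\'e's theorem there is exactly one zero inside. It is real because the problem is real, and \eqref{eq:E} gives its value. The resolvent bounds follow from these lower bounds for $|E_n|$.
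\end{proof}

\section{Proofs of existence of stable localized patterns}\label{sec:main}

As $\eps\to0$ and $\gamma\to1$, the rates $\theta_F=2\sigma/(9\gamma\tau^2)$ and $\theta_k=2(\tau-\sigma)/(9\gamma\tau^2)$ tend to the point
\[
\theta^*=\Big(\frac2{9\tau^2},\ \frac{2(\tau-1)}{9\tau^2}\Big)\in(0,\infty)^2 .
\]

\subsection{Radial patterns in every dimension}

\begin{theorem}\label{th:radial}
Let $1<\delta_v/\delta_u<3/2$ and $m\ge2$. There is an open set of rates $(\theta_F,\theta_k)$, with $\theta^*$ in its closure, for which \eqref{eq:GS} has a stable radial localized pattern on $\R^m$.
\end{theorem}

\begin{proof}
For each small $\eps>0$, take the pattern of Corollary \ref{cor:family} with $\Lambda=m$. By Proposition \ref{prop:spec}, $\lambda_2<0$, and the only spectrum in $\re\lambda\ge0$ is the semisimple eigenvalue $0$ due to translations. So the pattern is stable.

The linearization is invertible on radial functions. The pattern therefore persists under small changes of $(\eps,\gamma)$. The number of eigenvalues near $0$ does not change, and translations account for all of them. Hence stability persists as well.
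\end{proof}

\subsection{Non-radial patterns in the plane}

Let $m=2$. Choose an interval of values of $R$ on which $3\le\Lambda\le5$, with $\Lambda=3$ at one end and $\Lambda=5$ at the other. On this interval $\lambda_2$ is continuous and changes sign. So it has a zero which is a limit of points where $\lambda_2>0$. Let $W$, $\gamma_0$, $\ell_0$ be the corresponding pattern, parameter and gap. There $\Lambda=4+o(1)$.

Since $\LL_0$ is invertible, the nearby radial patterns form a smooth branch parametrized by $\gamma$. On this branch $\lambda_2(\gamma)>0$ for some values of $\gamma$ arbitrarily close to $\gamma_0$.

Restrict \eqref{eq:sys} to functions which are even in $x_1$ and in $x_2$. In this class, at $\gamma_0$, the eigenvalue $0$ is simple, with an eigenfunction $U^{(1)}$ proportional to $\cos2\theta$, and the rest of the spectrum is stable. The center manifold theorem \cite{HI} gives one-dimensional local invariant manifolds with a coordinate $\xi$. The exchange of $x_1$ and $x_2$ acts by $\xi\mapsto-\xi$. Hence the flow on them has the form
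\begin{equation}\label{eq:cm}
\dot\xi=\xi\big(\lambda_2(\gamma)+c_3\xi^2+O(\xi^4+|\gamma-\gamma_0|\xi^2)\big),
\end{equation}
where $\eps$ is fixed in the remainder.

\begin{prop}\label{prop:cubic}
For a suitable normalization of $U^{(1)}$,
\[
c_3=-\frac{45+o(1)}{32\,\Theta R^4}<0 .
\]
\end{prop}

The proof is in Appendix \ref{app:cubic}.

\begin{theorem}\label{th:oval}
Let $1<\delta_v/\delta_u<3/2$. There is an open set of rates $(\theta_F,\theta_k)$, with $\theta^*$ in its closure, for which \eqref{eq:GS} has a stable non-radial localized pattern on $\R^2$. Its symmetry group is exactly the group $D_2$ generated by the reflections in the two coordinate axes.
\end{theorem}

\begin{proof}
Fix a small $\eps>0$, and take $\gamma$ close to $\gamma_0$ with $\lambda_2(\gamma)>0$. Since $c_3<0$, equation \eqref{eq:cm} has a small equilibrium $\xi\ne0$, with the negative eigenvalue $-(2+o(1))\lambda_2(\gamma)$ as $\gamma\to\gamma_0$. It corresponds to a localized pattern $\bu$, even in $x_1$ and $x_2$, whose $\cos2\theta$ component is not zero.

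The symmetry group of $\bu$ is compact and contains $x\mapsto-x$, so it fixes the origin. Preserving the $\cos2\theta$ component then forces it to be $D_2$.

We now allow all perturbations. At $(W,\gamma_0)$, Proposition \ref{prop:spec} shows that the spectrum in $\re\lambda\ge0$ is $\{0\}$, with total multiplicity four. The four directions are $\cos\theta$, $\sin\theta$, $\cos2\theta$ and $\sin2\theta$. So the linearization at $\bu$ has exactly four eigenvalues near $0$, and the rest of its spectrum is stable.

The functions $\partial_{x_1}\bu$, $\partial_{x_2}\bu$ and $\partial_\theta\bu$ lie in the kernel. They are non-zero and have different parities, so they are independent. The fourth eigenvalue is the negative one found above. Thus $\bu$ is stable.

The linearization at $\bu$ is invertible on functions which are even in both variables. Openness follows as in Theorem \ref{th:radial}.
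\end{proof}

\section{Conclusion and Future Directions}

We have shown that the Gray-Scott model supports stable non-radial localized patterns in the plane, and stable radial ones in every dimension $m\ge2$, although the autocatalyst is the faster species. The stabilizing effect is measured by the single number $\Theta$, the product of a non-reciprocity and a difference of friction coefficients. Both are defined by one-dimensional profiles, so they can be evaluated in other bistable systems.

The result has clear limits. The patterns have radius of order $\exp(c/\eps)$, the parameter windows are correspondingly thin, and the non-radial patterns are small deformations of radial ones. The proof does not cover $\delta_v\le\delta_u$. It does not decide the stability of the ring and the leaf of \cite{CB}, or of the structures in \cite{M}. It would be interesting to continue the stable branch to moderate values of $\eps$, where the methods of \cite{CB,C} could verify it.

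\appendix
\section{Computations for the pulse}\label{app:pulse}

Let $I=(-\infty,L/2]$, $G=F'$ and $\check\phi(x)=\phi(L-x)$. Let $\varpi(x)=e^{\frac45\min(x,0)}$ and $x_+=\max(x,0)$. By \eqref{eq:osc}, for $x\ge0$,
\begin{equation}\label{eq:dec}
|F-\bB|+|G|+|\psi_{F,1}|\le Ce^{-\alpha x},\qquad|\psi_{F,2}|\le C\omega^{-1}e^{-\alpha x}.
\end{equation}
The function $Q(L)=2b_+\cdot J_Be^{-J_BL}a_+$ has the form
\[
Q(L)=Q_0e^{-\alpha L}\cos(\omega L+\vartheta),\qquad Q_0=12+O(\omega),\quad\vartheta=O(\omega),
\]
with $Q_0,\vartheta$ independent of $L$.

\begin{proof}[Proof of Lemma \ref{lem:pulse}]
Let $4\le\omega L\le5$. The function $F+\check F-\bB$ satisfies the Neumann condition at $L/2$. Its residual on $I$ is $O(|F-\bB||\check F-\bB|)=O(\delta\varpi)$. Lemma \ref{lem:border} and the contraction principle give a solution
\[
P=F+\check F-\bB+\phi\quad\text{of}\quad P''+f(P)=\beta Y,\qquad P'(L/2)=0,
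\]
continuous in $L$, with $\|\phi\|+|\beta|\le C\delta$. By Lemma \ref{lem:comp}, $|\phi|+|\phi'|\le C\delta\varpi$.

Put $w=P-F$. Then $|w|\le C\delta\varpi e^{\alpha x_+}$ and $\LL_Fw=\beta Y+O(|w|^2)$. Testing with $\psi_F$ on $I$ gives
\[
\beta\int\psi_F\cdot Y=[\psi_F,w](L/2)+O(\delta^{6/5})=-Q(L)+O(\delta^{6/5}).
\]
By the intermediate value theorem, $\beta$ vanishes at some $L$ with $\omega L+\vartheta=3\pi/2+O(\delta^{1/5})$. We fix this $L$ and extend $P$ evenly. Note that
\begin{equation}\label{eq:Qp}
Q'(L)=(12+o(1))\,\omega\delta>0 .
\end{equation}

Let $\psi^\pm=\psi_F\pm\check\psi_F$. Then
\[
\LL_P^*\psi^\pm=(Df(P)-Df(F))^T\psi_F\pm(Df(P)-Df(\check F))^T\check\psi_F .
\]
The second component of $f$ is linear, so only the first components of $\psi_F$ and $\check\psi_F$ appear on the right. Hence \eqref{eq:dec} gives
\begin{equation}\label{eq:adj}
|\LL_P^*\psi^\pm|\le C\delta\varpi\quad\text{on }I .
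\end{equation}
By Lemmas \ref{lem:border} and \ref{lem:comp}, there is $\hat\psi=\psi^-+O(\delta\varpi)$ with $\hat\psi(L/2)=0$ and $\LL_P^*\hat\psi=\beta Y$. The error bound also holds for the derivative. Testing with $P'$, which vanishes at $L/2$, gives $\beta=0$. We extend $\hat\psi$ oddly and set $\psi_P=\hat\psi/(2\int_I\hat\psi\cdot P')$; the integral is $1+o(1)$. The expansions follow from \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
On $x\le0$ we have $P-F=O(\delta\varpi)$, together with the derivative. So \eqref{eq:tail} gives $a_P=a_F+O(\delta)$.

For $\hat\psi$, the forcing term in \eqref{eq:tail} involves only $P$ and $\hat\psi_1$. It differs from the one for $\psi_F$ by $O(\delta e^{8x/5})$. Since $\sin\omega L=-1+O(\omega^2)$, \eqref{eq:osc} shows that $\hat\psi-\psi_F$ and its derivative both equal $(0,6\delta/\omega)+O(\delta)$ at $x=0$. As $J_0$ is the identity up to $O(\eps)$, the formula for $b_P$ follows.

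Let $S$ be a constant matrix. We have $P'=G-\check G+O(\delta\varpi)$, and $\psi_F$, $G$ are bounded in $L^1$. Unfolding the reflection gives
\[
\int_I\hat\psi\cdot SP'=\int_\R\psi_F\cdot SG-\int_\R\psi_F(x)\cdot SG(L-x)\,dx+O(\delta).
\]
In the last integral, the region outside $[0,L]$ and the remainders of Lemma \ref{lem:front} contribute $O(\delta/\omega)$. On $[0,L]$ we insert \eqref{eq:osc}.

If $S$ is the identity, the integrand is $O(\delta)$. Hence $\int_I\hat\psi\cdot P'=1+O(\delta/\omega)$.

If $S=T$, then $S$ is the identity plus $(\tau-1)\left[\begin{smallmatrix}0&0\\-1&1\end{smallmatrix}\right]$. Up to $O(\delta/\omega)$, the last integral equals
\[
-6(\tau-1)\delta\int_0^L\frac{\sin\omega x}{\omega}\cos\omega(L-x)\,dx=-3(\tau-1)\delta\,\frac{L\sin\omega L}{\omega}=\frac{9\pi}2(\tau-1)\frac\delta{\omega^2}+O\Big(\frac\delta\omega\Big).
\]
Dividing the result for $T$ by the result for the identity gives the formula for $\mu_P$.
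\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
We treat $\Phi=P$. The case of $F$ is the same as the odd case below, with $I=\R$.

Split $\phi$ and $g=(\LL_P-q-\lambda T)\phi$ into their even and odd parts about $L/2$, indicated by $+$ and $-$, and work on $I$. Let $Z^-=P'$ and $Z^+=\zeta P'$, where $\zeta$ is smooth, odd about $L/2$, and equal to $1$ for $x\le L/2-1$. Then $\LL_PZ^-=0$, and $\LL_PZ^+=O(\delta^{1/2})$ is supported in $[L/2-1,L/2]$. Put $k^\pm=-\int_I\psi^\pm\cdot\LL_PZ^\pm$, so that $k^-=0$.

We have $[\psi_F,G]=0$. At $x=L/2-1$, the Wronskians $[\check\psi_F,G]$ and $-[\psi_F,\check G]$ both equal $Q'(L)+O(\delta^{6/5})$. Green's formula on $[L/2-1,L/2]$, with \eqref{eq:adj} and \eqref{eq:Qp}, gives
\[
k^+=[\psi^+,P'](L/2-1)+O(\delta^{6/5})=(24+o(1))\,\omega\delta .
\]

Write $\phi^\pm=\beta Z^\pm+\phi^\perp$ with $\phi_1^\perp(0)=0$. Lemma \ref{lem:border} gives
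\begin{equation}\label{eq:perp}
\|\phi^\perp\|\le C\|g\|+C|\beta|\big(q+|\lambda|+\|\LL_PZ^\pm\|\big).
\end{equation}
Testing the equation with $\psi^\pm$ and using \eqref{eq:adj}, we get
\[
|\beta|\,\big|k^\pm+(1+o(1))q+(\mu_F+o(1))\lambda\big|\le C\|g\|+C(L\delta+q+|\lambda|)\|\phi^\perp\| .
\]
For $\re\lambda\ge0$, the factor on the left is at least $c(k^\pm+q+|\lambda|)$. Insert \eqref{eq:perp}. Since $L\delta^{3/2}=o(k^+)$ and $c_0$ is small, the terms containing $\beta$ on the right are absorbed. Thus
\[
(k^\pm+q+|\lambda|)\|\phi^\pm\|\le C\|g\| ,
\]
which proves the first claim.

For the second claim, testing with $\psi_P$ bounds the coefficient of $Y$ by $C\|g\|$. The even part of $\phi$ is then at most $C\|g\|/k^+$. By \eqref{eq:perp}, the odd part is a multiple of $P'$ up to $O(\|g\|)$. That multiple is controlled by $\phi_1(0)$ and the even part.
\end{proof}

\section{Computation of the cubic coefficient}\label{app:cubic}

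We prove Proposition \ref{prop:cubic}. The limit $\xi\to0$ is taken at fixed $\eps$. Only Taylor coefficients in $\xi$, up to order three, are estimated uniformly in $\eps$.

\paragraph{Step 1: rough bounds.}
Let $\bu(\xi)=W+\xi U^{(1)}+\xi^2U^{(2)}+\xi^3U^{(3)}$ be the Taylor polynomial of the center manifold at $\gamma_0$. Invariance means that
\begin{equation}\label{eq:inv}
\Delta\bu+f(\bu,\gamma_0)=c_3\xi^3TU^{(1)}+O(\xi^4).
\end{equation}
The function $U^{(2)}$ contains the angular modes $0$ and $4$, and $U^{(3)}$ contains the modes $2$ and $6$. Adding a multiple of $U^{(1)}$ to $U^{(3)}$ does not affect \eqref{eq:inv}. Rescaling $\xi$ multiplies $c_3$ by a positive number.

Normalize $\|U^{(1)}\|=1$ for the moment. Proposition \ref{prop:spec} and Cauchy's formula on $|\lambda|=R^{-2}$ bound the spectral projection and the reduced resolvent of mode $2$ by $R^C$. Solving \eqref{eq:inv} order by order, we may therefore assume that $\|U^{(j)}\|+|c_3|\le R^C$. By Lemma \ref{lem:comp}, the functions $W-\bB(\gamma_0)$ and $U^{(j)}$, with their derivatives, are $O(e^{-cR})$ for $R/5\le r\le3R/4$.

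\paragraph{Step 2: normal coordinates.}
The first component of $W$ equals $\frac12$ at $r=R$, with slope $-\frac14+o(1)$. For small $\xi$, the first component of $\bu(\xi)$ therefore equals $\frac12$ on a smooth convex curve close to this circle. Let $h(\theta,\xi)$ be its support function, and let $\rho=h+h_{\theta\theta}$ be its radius of curvature. Put
\[
X(z,\theta)=(h+z)e_r+h_\theta e_\theta .
\]
Then $X_z=e_r$ and $X_\theta=(\rho+z)e_\theta$. In these coordinates
\[
\Delta=\partial_z^2+\frac1{\rho+z}\partial_z+\frac1{\rho+z}\partial_\theta\frac1{\rho+z}\partial_\theta .
\]

Let $\chi_1$ be a cutoff which vanishes for $z\le-R/2$ and equals $1$ for $z\ge-R/3$. Set $\cW=W+\chi_1(\bu\circ X-W)$. For each $(\theta,\xi)$, the function $\cW$ solves \eqref{eq:rad} with $\kappa=1/\rho$, $\gamma=\gamma_0$ and
\begin{equation}\label{eq:g}
g=-\frac1{\rho+z}\partial_\theta\frac1{\rho+z}\partial_\theta\cW+c_3\xi^3\chi_1TU^{(1)}+\mathfrak e+O(\xi^4).
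\end{equation}
The term $\mathfrak e$ comes from the region $R/4\le r\le2R/3$ and vanishes at $\xi=0$. By Step 1, its Taylor coefficients are $O(e^{-cR})$.

The first condition in \eqref{eq:phase} holds by construction. The second defines a smooth function $\ell(\theta,\xi)$ with $\ell(\theta,0)=\ell_0$, because $P_1'(0)=\frac14+o(1)$. By the uniqueness in Proposition \ref{prop:nl}, for small $\xi$ the triple $(\cW,1/\rho,\gamma_0)$ is the solution associated with $(\ell,g)$.

\paragraph{Step 3: the reduced equation.}
Write
\[
\ell=\ell_0+\frac yR,\qquad g=\frac{\tilde g}{R^3},\qquad y=\xi y_1+\xi^2y_2+\xi^3y_3+\cdots,
\]
and expand $\tilde g$ in the same way. By rotation equivariance, the coefficients of order $j$ contain only the modes $\cos n\theta$ with $n\in\{2j,2j-4\}$, $n\ge0$. So $\partial_\theta$ acts boundedly on them.

We expand the solution of Proposition \ref{prop:nl} at $(\ell_0,0)$, using \eqref{eq:red}, \eqref{eq:cauchy} and Lemma \ref{lem:K}. This gives
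\begin{equation}\label{eq:three}
R(\cW-W)\equiv-yP',\qquad\rho-R\equiv Rk\,y,\qquad0\equiv\Lambda y-\frac{3+o(1)}2\,y^2+(\pi_2-\pi_1)(\tilde g).
\end{equation}
Here $\equiv$ means that the two sides, as functions of $(y,\tilde g)$, agree at the origin, and that their Taylor coefficients of orders one to three differ by $\tO(\eta)$. The last identity expresses that $\gamma$ stays equal to $\gamma_0$.

Inserting the first two identities into \eqref{eq:g} gives
\begin{equation}\label{eq:gt}
\tilde g=y_{\theta\theta}P'+c_3R^3\xi^3\chi_1TU^{(1)}+\text{error}.
\end{equation}
At order $j$, the error is $O(e^{-cR})$ plus $\tO(\eta)$ times terms of two kinds. Those of the first kind are linear in $(y_j,\tilde g_j)$ and preserve angular modes. Those of the second kind are products of coefficients of lower order.

\emph{Order one.} By \eqref{eq:gt}, $\|\tilde g_1\|\le C\|y_1\|+O(e^{-cR})$. For $z\ge-R/3$ we have $\partial_\xi\cW=U^{(1)}+W'\partial_\xi h$ at $\xi=0$. In mode $2$, $\partial_\xi\rho=-3\partial_\xi h$. So \eqref{eq:three} gives $U^{(1)}=\tO(\|y_1\|)+O(e^{-cR})$ in this region.

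By Lemma \ref{lem:comp}, the norm of $U^{(1)}$ is attained there. Hence $R^{-C}\le\|y_1\|\le R^C$. We rescale $\xi$ so that $y_1=\cos2\theta$. We also add a multiple of $U^{(1)}$ to $U^{(3)}$ so that $y_3$ has no $\cos2\theta$ component. Both operations preserve the bounds of Step 1. Now, for $z\ge-R/3$,
\[
U^{(1)}=\frac{Rk}3\,W'\cos2\theta+\tO(\eta).
\]
By \eqref{eq:pi} and $\Theta=k(\mu_F-\mu_P)$,
\begin{equation}\label{eq:TU}
(\pi_2-\pi_1)\big(\chi_1TU^{(1)}\big)=-(1+o(1))\,\frac{R\Theta}3\cos2\theta .
\end{equation}

\emph{Order two.} Since $\Lambda=4+o(1)$ and $(\pi_2-\pi_1)(P')=1+\tO(\eta)$, equations \eqref{eq:three} and \eqref{eq:gt} give
\[
y_2''+4y_2=\tfrac32\cos^22\theta+o(1)(1+\|y_2\|).
\]
As $y_2$ contains only the modes $0$ and $4$,
\[
y_2=\tfrac3{16}-\tfrac1{16}\cos4\theta+o(1),\qquad\tilde g_2=O(1).
\]

\emph{Order three.} We take the $\cos2\theta$ component of the last identity in \eqref{eq:three}. The function $y_3$ does not contribute. The quadratic term contributes $-(3+o(1))y_1y_2$, whose $\cos2\theta$ coefficient is
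\[
-3\big(\tfrac3{16}-\tfrac1{32}\big)+o(1)=-\tfrac{15}{32}+o(1).
\]
The errors are $\tO(\eta)(1+|c_3|R^3)$, and $\tO(\eta)R^3=o(\Theta R^4)$. With \eqref{eq:TU}, we obtain
\[
0=-\frac{15}{32}+o(1)-(1+o(1))\,\frac{\Theta R^4}3\,c_3 .
\]
This proves Proposition \ref{prop:cubic}. \qed

\end{document}
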